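\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Reg}{\textup{(Reg)}}
\newcommand{\Conv}{\textup{(Conv)}}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{The narrow escape problem uniformly in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Brownian particle is reflected in a domain of $\R^d$ and absorbed by small spherical holes centered on the boundary. Carillo, Leli\`evre, Normand, Stoltz and Vaes found the leading order of its exit time and exit hole when the dimension, the domain and the centers are fixed. We give an explicit formula for the exit rate through each hole, with a relative error bound whose constant is absolute. It depends neither on $d\ge3$, nor on the domain, nor on the number, positions and sizes of the holes. For $d\ge5$, the error due to curvature is $r^2(d^{-1/2}+r)$ for a hole of radius $r$, and this is optimal jointly in $r$ and $d$. It follows that, for a small hole in a high-dimensional unit ball, the known formula is correct exactly when $r\sqrt d\to0$, and is otherwise off by a Gaussian factor. A second theorem covers all convex bodies, without any regularity.
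\end{abstract}
\maketitle

\section{Introduction}

A particle that diffuses behind a reflecting wall with a few small holes takes a long time to leave. Describing when and where it leaves is the \emph{narrow escape problem}. The problem comes from cell biology \cite{HS}, and it also serves as a model of entropic metastability in molecular systems, whose configuration spaces have very large dimension. With this motivation, the recent work \cite{CLNSV} solves it to leading order in every fixed dimension. Its error constants depend on the dimension in an unspecified way, and the simulations in \cite[Section 4.3]{CLNSV} already depart from the predicted prefactor for $d=4,5,6$. The purpose of this paper is to obtain estimates that hold in all dimensions at once.

We fix the notation in Section~\ref{sec:setting} and discuss earlier results in Section~\ref{sec:related}. The exit rates are defined in Section~\ref{sec:qsd}, and the quasi-mode that computes them in Section~\ref{sec:qm}. Section~\ref{sec:results} contains the results.

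\subsection{Setting}\label{sec:setting}
Let $d\ge3$, and let $\Omega\subset\R^d$ be a bounded connected open set with outward unit normal $n$. We work under either of two assumptions.
\begin{itemize}
\item[\Reg] The boundary is smooth, and $\rho>0$ is such that, for each $y\in\partial\Omega$, the ball $B(y-\rho n(y),\rho)$ lies in $\Omega$ and the ball $B(y+\rho n(y),\rho)$ lies outside $\Omega$.
\item[\Conv] The set $\Omega$ is convex, with diameter $D$.
\end{itemize}
Every smooth bounded domain satisfies \Reg{} for some $\rho$. We write $\mu$ for the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$, and $\mean f$ for the average of $f$ over $\Omega$. The area of the unit sphere of $\R^d$ is $\omega_d$.

Take $x_1,\dots,x_N\in\partial\Omega$ and radii $r_k>0$ such that the balls $B(x_k,2r_k)$ are disjoint. The $k$-th hole $\Hc_k$ is the closure of $\Omega\cap B(x_k,r_k)$, and we assume that the holes do not cover $\Omega$. Let $V_k(s)$ be the volume of $\Omega\cap B(x_k,s)$, and $A_k(s)$ the area of $\Omega\cap\partial B(x_k,s)$.

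Let $(X_t)$ be the reflected Brownian motion in $\overline\Omega$ with generator $\Delta$. It has a continuous transition density $p_t(x,y)$, see \cite{BH}. Set
\[
\tau_k=\inf\{t\ge0: X_t\in\Hc_k\},\qquad \tau=\min_k\tau_k,
\]
and let $\kappa$ be the index of the hole that contains $X_\tau$.

Throughout, $C$ denotes an \emph{absolute} constant that may change from line to line, and $C^d$ is its $d$-th power. Since $d\le3(d-2)$, we have $C^dt^{d-2}\le(C^3t)^{d-2}$ for $C\ge1$. Such a term is therefore small, uniformly in $d$, when $t$ is small.

\subsection{Related works}\label{sec:related}
The closest result is \cite[Theorems 1.4 and 1.6]{CLNSV}. Put
\[
\lambda_k^\circ=\frac{(d-2)\,\omega_d}{2|\Omega|}\,r_k^{d-2},\qquad r=\max_kr_k .
\]
Fix $d$, a smooth domain and the centers, and start from the quasi-stationary distribution. Then, as $r\to0$, the exit rate $\lambda$ and the exit hole satisfy
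\begin{equation}\label{eq:old}
\lambda=\bigl(1+O(\mathcal E)\bigr)\sum_k\lambda_k^\circ,\qquad
\Pb(\kappa=k)=\frac{\lambda_k^\circ}{\sum_j\lambda_j^\circ}+O(\mathcal E),
\end{equation}
where $\mathcal E=r|\log r|$ for $d=3$ and $\mathcal E=r$ for $d\ge4$. The method goes back to \cite{LRS}. It has since been adapted to flat windows, slits and tubes in dimension three \cite{Car}. In the plane, expansions to all orders are known \cite{CLNV}, and deterministic starting points have been treated \cite{DLNN}.

For flat windows in dimension three, the logarithmic mean curvature correction was computed in \cite{SSH} and proved in \cite{NTT}. See \cite{LBGHW} for matched asymptotics with general patches. Eigenvalue asymptotics in terms of capacities are given in \cite{FNO}. All these results keep the dimension fixed. We know of no earlier error bound for \eqref{eq:old} that is uniform in $d$.

\subsection{The quasi-stationary distribution and the exit rates}\label{sec:qsd}
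Let
\begin{equation}\label{eq:rayleigh}
\lambda=\min\Bigl\{\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2}:\ u\in H^1(\Omega)\setminus\{0\},\ u=0\text{ on }\Hc_1\cup\dots\cup\Hc_N\Bigr\},
\end{equation}
and let $\nu$ be a nonnegative minimizer with integral one. The semigroup killed at time $\tau$ maps $\nu$ to $e^{-\lambda t}\nu$, so $\nu$ is quasi-stationary. Under $\Pb_\nu$, the time $\tau$ is exponential with parameter $\lambda$ and independent of $\kappa$; see \cite[Theorem 1.1 and Proposition 1.3]{CLNSV}, and \cite{FOT} for the general theory. The law of $(\tau,\kappa)$ is thus determined by the \emph{exit rates}
\[
\lambda_k=\lambda\,\Pb_\nu(\kappa=k),\qquad k=1,\dots,N .
\]
We estimate each of them with a relative error. This matters in high dimension, where holes of comparable radii have exponentially different rates.

\subsection{A quasi-mode with exact values on the holes}\label{sec:qm}
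Let $h_k$ be the minimizer in
\begin{equation}\label{eq:cstar}
c_k^*=\min\Bigl\{\int_\Omega|\nabla h|^2:\ h\in H^1(\Omega),\ h=1\text{ on }\Hc_k,\ \mean h=0\Bigr\}.
\end{equation}
Outside $\Hc_k$, the function $h_k$ has constant Laplacian and satisfies the Neumann condition. Hence $1-\sum_kh_k$ is a quasi-mode of the type used in \cite{CLNSV,Car}, except that $h_k$ is exactly $1$ on its own hole. We shall see that $|\Omega|\lambda_k$ is close to $c_k^*$. For one hole, this link between the eigenvalue and a mean hitting time is classical \cite{AB}.

To compute $c_k^*$, we compare $h_k$ with the radial profile
\[
g_k(x)=\min\bigl\{1,\ (r_k/|x-x_k|)^{d-2}\bigr\}.
\]
Two explicit quantities appear, the energy of $g_k$ and its flux through the hole:
\begin{equation}\label{eq:ca}
c_k=\int_\Omega|\nabla g_k|^2=(d-2)^2r_k^{2d-4}\int_{r_k}^\infty\frac{A_k(s)}{s^{2d-2}}\,ds,\qquad
a_k=\frac{(d-2)A_k(r_k)}{r_k}.
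\end{equation}
The profile violates the Neumann condition, but this defect affects the energy only quadratically. We control it by a boundary Hardy inequality whose constant has the right order in $d$.

\subsection{Our contribution and outline}\label{sec:results}
For $0<t<1$, define
\[
e_d(t)=\begin{cases}t&(d=3),\\ t^2|\log t|&(d=4),\\ t^2(d^{-1/2}+t)&(d\ge5),\end{cases}
\qquad
\tilde e_d(t)=\begin{cases}t|\log t|&(d=3),\\ t(d^{-1/2}+t)&(d\ge4).\end{cases}
\]
The first result concerns smooth domains.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Assume \Reg{} and $r_k<\rho$ for all $k$, and set
\[
\eta_k=C_0\,e_d\Bigl(\frac{r_k}\rho\Bigr)+\sum_{j\ne k}\Bigl(\frac{C_0r_j}{|x_j-x_k|}\Bigr)^{d-2}
+\Bigl(1+\frac1{\mu\rho^2}\Bigr)\sum_{j=1}^N\Bigl(\frac{C_0r_j}{\rho}\Bigr)^{d-2}.
\]
If $\eta:=\max_k\eta_k\le1$, then, for every $k$,
\begin{equation}\label{eq:main}
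\Bigl|\frac{|\Omega|\lambda_k}{c_k}-1\Bigr|\le\eta_k,
\qquad
\Bigl|\frac{c_k}{a_k}-1\Bigr|\le C_0\,\tilde e_d\Bigl(\frac{r_k}\rho\Bigr)+\Bigl(\frac{C_0r_k}\rho\Bigr)^{d-2}.
\end{equation}
In particular, if $\eta\le1/2$,
\[
\Bigl|\frac{|\Omega|\lambda}{\sum_jc_j}-1\Bigr|\le\eta,\qquad
\Bigl|\Pb_\nu(\kappa=k)\,\frac{\sum_jc_j}{c_k}-1\Bigr|\le4\eta .
\]
\end{thm}

The three terms of $\eta_k$ measure the curvature of the wall, the interaction between holes, and the time needed to equilibrate in $\Omega$. For well-separated holes, the last two are exponentially small in $d$, so $N$ and $1/(\mu\rho^2)$ may grow exponentially with $d$. The first term cannot be improved.

\begin{thm}\label{thm:opt}
There are absolute constants $C$ and $r_0>0$ such that, if $\Omega$ is a unit ball, $N=1$, $d\ge5$ and $r_1\le r_0$, then
\[
C^{-1}e_d(r_1)\le1-\frac{|\Omega|\lambda}{c_1}\le C\,e_d(r_1).
\]
\end{thm}

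Let $H_k$ be the sum of the principal curvatures at $x_k$, with the sign that makes it $d-1$ for the unit ball. In fixed dimension, Theorem~\ref{thm:main} gives the next term in \eqref{eq:old}.

\begin{cor}\label{cor:fixed}
Fix $d$, a smooth domain and the centers. As $r=\max_jr_j\to0$,
\[
\frac{\lambda_k}{\lambda_k^\circ}=
\begin{cases}
1-\frac14H_k\,r_k|\log r_k|+O(r)&(d=3),\\[3pt]
1-\dfrac{(d-2)\,\omega_{d-1}}{(d-1)(d-3)\,\omega_d}\,H_k\,r_k+O\bigl(r^2|\log r|\bigr)&(d\ge4).
\end{cases}
\]
The logarithm in the last remainder can be dropped for $d\ge5$.
\end{cor}

\begin{rema}
This contains \eqref{eq:old} and shows that $\mathcal E$ is the true order of the error for one hole with $H_1\ne0$. It also gives an equivalent of $\Pb_\nu(\kappa=k)$ for all relative sizes of the holes, including the regimes left undetermined in \cite[Remark 1.7]{CLNSV}. For the unit ball with $d=6$ and $r_k=0.1$, a case simulated in \cite{CLNSV}, the curvature term is about $-11\%$.
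\end{rema}

In high dimension, curvature changes the leading order. Let $b$ be the signed distance to $\partial\Omega$, positive outside, and let $\xi$ be uniform on the unit sphere. Set
\[
m_k=\frac{\sqrt d}{r_k}\,\E\,b(x_k+r_k\xi).
\]
For a fixed domain, Taylor's formula gives $m_k=H_kr_k/(2\sqrt d)+O(r_k^3)$. Let $\Phi$ be the standard normal distribution function.

\begin{cor}\label{cor:large}
Along any sequence of configurations satisfying \Reg{} with $d\to\infty$ and $\eta\to0$,
\[
\lambda_k/\lambda_k^\circ=2\Phi(-m_k)+o(1)\qquad\text{uniformly in }k .
\]
Thus $\lambda_k\sim\lambda_k^\circ$ if and only if $m_k\to0$. For one hole of radius $r\to0$ in the unit ball, $\lambda/\lambda_1^\circ=2\Phi(-r\sqrt d/2)+o(1)$.
\end{cor}

In particular, two holes with the same vanishing radius need not be asymptotically equally likely. If $m_1$ and $m_2$ stay bounded, their odds are equivalent to $\Phi(-m_1)/\Phi(-m_2)$.

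The last result removes the smoothness assumption for convex domains, so that it applies to polytopes. Under \Conv, the functions $A_k(s)/s^{d-1}$ and $V_k(s)/s^d$ are nonincreasing. Define
\[
\delta_k=1-\frac{c_k}{a_k}=(d-2)\int_1^\infty\Bigl(1-\frac{A_k(tr_k)}{t^{d-1}A_k(r_k)}\Bigr)\frac{dt}{t^{d-1}}\in[0,1],
\]
which measures how far $\Omega$ is from a cone with vertex $x_k$. Let $\rho_k$ be the smallest $s>r_k$ such that $V_k(s)/s^d=2^{-d}V_k(r_k)/r_k^d$. Put $\ell_{kk}=\rho_k$, and $\ell_{jk}=|x_j-x_k|$ for $j\ne k$.

\begin{thm}\label{thm:convex}
There is an absolute constant $C_0$ with the following property. Assume \Conv, and set
\[
Z_k=C_0^d\,D^2\sum_{j=1}^N\frac{V_j(r_j)}{r_j^2\,V_j(\ell_{jk})}.
\]
If $\max_kZ_k\le1$, then, for every $k$,
\[
\delta_k-Z_k\ \le\ 1-\frac{|\Omega|\lambda_k}{a_k}\ \le\ C_0\delta_k+Z_k .
\]
\end{thm}

Up to $Z_k$, the error in the formula $\lambda_k\approx a_k/|\Omega|$ is therefore comparable to $\delta_k$, in every convex body and every dimension. For a fixed body and fixed centers, $\delta_k\to0$ and $Z_k=O(r^{d-2})$ as $r\to0$.

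\begin{rema}
We do not treat $d=2$, for which we refer to \cite{CLNV}, nor radii larger than a fixed fraction of $\rho$. The optimality of $e_d$ is proved only for $d\ge5$. We have not tried to evaluate $C_0$.
\end{rema}

Section~\ref{sec:energy} estimates $c_k^*$. Section~\ref{sec:rates} relates it to $\lambda_k$ and proves Theorems~\ref{thm:main} and~\ref{thm:convex}. The corollaries and Theorem~\ref{thm:opt} are proved in Section~\ref{sec:explicit}. Appendices~\ref{app:hardy} and~\ref{app:heat} establish the functional inequalities and heat kernel bounds that we need, with their dependence on $d$.

\section{The energy of the quasi-mode}\label{sec:energy}

In this section we consider a single hole. We drop the index $k$, take $x_k=0$, and write $B_s=B(0,s)$.

\subsection{Local geometry}
To treat the two assumptions together, we set
\[
\begin{array}{llllll}
\text{under \Reg:}&&\theta=|B_1|,&v=|B_\rho|,&W=\Omega,&R=\rho/24;\\[2pt]
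\text{under \Conv:}&\rho=\rho_k,&\theta=V(r)/r^d,&v=V(\rho),&W=\Omega\cap B_\rho,&R=\rho .
\end{array}
\]
We assume that $r/\rho$ is less than a small absolute constant, and put
\[
\zeta=(r/\rho)^{d-2},\qquad \Lambda=1+\frac1{\mu\rho^2}.
\]
In both cases,
\begin{equation}\label{eq:vol}
V(s)\ge2^{-d}\theta s^d\ \ (s\le\rho),\qquad V(s)\le\theta s^d\ \ (s\ge r),\qquad 2^{-d}\theta\rho^d\le v\le|\Omega| .
\end{equation}
Under \Reg, the first bound holds because $\Omega\cap B_s$ contains a ball of radius $s/2$. Under \Conv, the bounds follow from the monotonicity of $V(s)/s^d$.

Let $U=\Omega\cap B_R$ and $\Sigma=\partial U\setminus\overline{B_r}$. On $\Sigma$, with $n$ the outward normal of $U$, define
\[
\beta(x)=\frac{x\cdot n(x)}{|x|^2},\qquad
\chi(x)=\begin{cases}1/|x|&\text{under \Reg},\\ \beta(x)&\text{under \Conv}.\end{cases}
\]
Note that $\beta\ge0$ under \Conv. The following inequality is proved in Appendix~\ref{app:hardy}.

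\begin{lem}\label{lem:hardy}
Let $f\in H^1(W)$ vanish on the hole and satisfy $|\{f\ne0\}|\le2^{-d}v$. Then
\[
\int_\Sigma\chi f^2\le\frac Cd\int_W|\nabla f|^2 .
\]
\end{lem}

Under \Reg, all $x,y\in\partial\Omega$ satisfy
\begin{equation}\label{eq:reach}
|(x-y)\cdot n(y)|\le\frac{|x-y|^2}{2\rho},\qquad |n(x)-n(y)|\le\frac{|x-y|}\rho .
\end{equation}
The first inequality says that $x$ avoids the two balls tangent at $y$. For the second, each interior ball is disjoint from each exterior ball, so $|x-y\pm\rho(n(x)+n(y))|\ge2\rho$; add the squares of these two inequalities. In particular, the spheres $\partial B_s$ with $s\le R$ are transversal to $\partial\Omega$. Let $P(s)$ be the area of $\partial\Omega\cap B_s$.

\begin{lem}\label{lem:areas}
Under \Reg, for $s\le R$,
\[
P(s)\le2A(s),\qquad |dV(s)-sA(s)|\le\frac{s^2}\rho A(s),\qquad P(s)\le\Bigl(\frac3{\sqrt d}+\frac{2s}\rho\Bigr)A(s).
\]
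\end{lem}

\begin{proof}
Let $e=n(0)$ and $\Gamma=\Omega\cap\partial B_s$. By \eqref{eq:reach}, on $\partial\Omega\cap B_s$ we have $n\cdot e\ge1/2$, and both $|x\cdot n|$ and $|x\cdot e|$ are at most $s^2/(2\rho)$. The divergence theorem in $\Omega\cap B_s$, applied to the fields $e$, $x$ and $(x\cdot e)e$, gives
\[
\frac P2\le\frac1s\int_\Gamma|x\cdot e|,\qquad |dV-sA|\le\frac{s^2P}{2\rho},\qquad
\frac1s\int_\Gamma(x\cdot e)^2\le V+\frac{s^2P}{2\rho}.
\]
The first two claims follow, and so $dV\le2sA$. By Cauchy--Schwarz,
\[
P^2\le\frac{4A}{s}\Bigl(V+\frac{s^2P}{2\rho}\Bigr)\le\frac{8A^2}d+\frac{2sA}\rho P,
\]
which yields the third claim.
\end{proof}

\subsection{The radial profile and its defect}
We first record some crude bounds.

\begin{lem}\label{lem:crude}
We have $C^{-d}\le c/(\theta r^{d-2})\le C^d$, and
\[
\int_{\Omega\setminus U}|\nabla g|^2\le C^d\zeta c,\qquad \mean g\le C^d\zeta,\qquad \frac cv\le\frac{C^d\zeta}{\rho^2}.
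\]
\end{lem}

\begin{proof}
By \eqref{eq:vol}, $V(4r)-V(r)\ge\theta r^d$, and $|\nabla g|\ge4^{1-d}/r$ on this annulus. This gives the lower bound on $c$. Integrating by parts in the radius and using \eqref{eq:vol}, we find for $s\ge r$ that
\[
\int_{\Omega\setminus B_s}|\nabla g|^2\le2d^2\theta r^{2d-4}s^{2-d},\qquad \int_{\Omega\cap B_\rho}g\le\frac d2\,\theta r^{d-2}\rho^2 .
\]
Take $s=r$ and $s=R$, note that $g\le\zeta$ outside $B_\rho$, and use the last part of \eqref{eq:vol}.
\end{proof}

Outside $B_r$, the profile $g$ is harmonic with $\nabla g=-(d-2)g\,x/|x|^2$. Hence
\begin{equation}\label{eq:green}
\int_U\nabla g\cdot\nabla w=-(d-2)\int_\Sigma\beta gw\qquad\text{if }w\in H^1(U)\text{ vanishes on the hole}.
\end{equation}
Conservation of flux gives $(d-2)\int_\Sigma\beta g=a$. Taking $w=1-g$ in \eqref{eq:green}, we get
\begin{equation}\label{eq:ac}
(d-2)\int_\Sigma\beta g^2=a-\int_U|\nabla g|^2 .
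\end{equation}
We measure the defect of $g$ by
\[
F=(d-2)\int_\Sigma|\beta|g,\qquad Q=d\int_\Sigma\frac{\beta^2}{\chi}\,g^2,
\]
where $\beta^2/\chi$ means $\beta$ under \Conv.

\begin{lem}\label{lem:defect}
In both cases, $F\le C^dc$. Under \Conv, $Q\le3(a-c)+C^d\zeta c$. Under \Reg,
\[
|c-a|\le\bigl(C\tilde e_d(r/\rho)+C^d\zeta\bigr)a,\qquad Q\le\bigl(Ce_d(r/\rho)+C^d\zeta\bigr)c .
\]
\end{lem}

\begin{proof}
Under \Conv, we have $F=a$ and $rA(r)\le dV(r)$. The claims follow from \eqref{eq:ac} and Lemma~\ref{lem:crude}.

Assume \Reg. On the spherical part of $\Sigma$, we have $\beta=\chi=1/R$, and the area is at most $\omega_dR^{d-1}$. This part contributes at most $C^dc$ to $F$, and at most $C^d\zeta c$ to $Q$ and to the left side of \eqref{eq:ac}.

On the remaining part $\Sigma'=\partial\Omega\cap(B_R\setminus\overline{B_r})$, we have $|\beta|\le1/(2\rho)$. For $p>0$, integration by parts gives
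\begin{equation}\label{eq:parts}
\int_{\Sigma'}\Bigl(\frac r{|x|}\Bigr)^p\le\Bigl(\frac rR\Bigr)^pP(R)+p\int_1^{R/r}t^{-p}P(rt)\,\frac{dt}t .
\end{equation}
With $p=d-2$ and $P(s)\le2\omega_ds^{d-1}$, this proves $F\le C^dc$.

For $j\in\{0,1\}$, let $I_j$ be the left side of \eqref{eq:parts} with $p=2d-4-j$. Then
\begin{equation}\label{eq:I}
|c-a|\le\frac d\rho\,I_0+C^d\zeta c,\qquad Q\le\frac{dr}{\rho^2}\,I_1+C^d\zeta c .
\end{equation}
Lemma~\ref{lem:areas} and \eqref{eq:vol} give $A(r)\ge dV(r)/(2r)\ge C^{-d}\omega_dr^{d-1}$. So $c\le C^da$, and the first term on the right of \eqref{eq:parts} is at most $C^dA(r)(r/\rho)^{d-3-j}$. It remains to bound the second term.

If $d\ge6$, Lemma~\ref{lem:areas} gives $sV'(s)=sA(s)\le\frac{13}{12}dV(s)$ for $s\le R$. Hence $V(rt)\le t^{13d/12}V(r)$, and by the same lemma
\[
P(rt)\le CA(r)\,t^{13d/12}\bigl(d^{-1/2}+r/\rho\bigr).
\]
Since $p-13d/12\ge d/12$ and $p\le2d$, the second term is at most $CA(r)(d^{-1/2}+r/\rho)$. If $d\le5$, we use $P(rt)\le CA(r)t^{d-1}$ instead, which bounds the second term by $CA(r)\int_1^{R/r}t^{2+j-d}\,dt$. In all dimensions,
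\[
I_0\le A(r)\,\frac\rho r\bigl(C\tilde e_d(r/\rho)+C^d\zeta\bigr),\qquad
I_1\le A(r)\,\frac{\rho^2}{r^2}\bigl(Ce_d(r/\rho)+C^d\zeta\bigr).
\]
Insert these bounds in \eqref{eq:I} and use $dA(r)\le3ra$. The first one gives the estimate on $|c-a|$, and hence $a\le2c$. The second one then gives the estimate on $Q$.
\end{proof}

\subsection{Comparison of the two energies}
If $\phi\in H^1(\Omega)$ vanishes on the hole, then $\phi-\mean\phi(1-h)$ is an admissible variation in \eqref{eq:cstar}. Therefore
\begin{equation}\label{eq:EL}
\int_\Omega\nabla h\cdot\nabla\phi+c^*\mean\phi=0 .
\end{equation}

\begin{prop}\label{prop:one}
We have $c^*\le2c$ and
\[
-C^d\zeta c\le c-c^*\le CQ+C^d\Lambda\zeta c .
\]
\end{prop}

\begin{proof}
The test function $(g-\mean g)/(1-\mean g)$ gives $c^*\le c/(1-\mean g)^2$. With Lemma~\ref{lem:crude}, this proves $c^*\le2c$ and the lower bound.

Let $w=g-h$ and $E=\|\nabla w\|_{L^2(\Omega)}$. The function $w$ vanishes on the hole and has mean $\mean g$. By \eqref{eq:EL},
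\begin{equation}\label{eq:E}
c-c^*=E^2-2c^*\mean g\le E^2,\qquad E^2=\int_\Omega\nabla g\cdot\nabla w+c^*\mean g .
\end{equation}
We may assume $E>0$. Set
\[
M=\mean g+E\Bigl(\frac{2^d}{\mu v}\Bigr)^{1/2},\qquad f=(|w|-M)_+ .
\]
The Poincar\'e and Chebyshev inequalities give $|\{f\ne0\}|\le2^{-d}v$, so Lemma~\ref{lem:hardy} applies to $f$. Using \eqref{eq:green}, the bound $|w|\le M+f$ and Cauchy--Schwarz,
\[
\int_U\nabla g\cdot\nabla w\le FM+d\Bigl(\frac Qd\Bigr)^{1/2}\Bigl(\int_\Sigma\chi f^2\Bigr)^{1/2}\le FM+C\sqrt Q\,E .
\]
By Lemmas~\ref{lem:crude} and~\ref{lem:defect},
\[
FM+c^*\mean g+\int_{\Omega\setminus U}\nabla g\cdot\nabla w\le C^d\zeta c+(C^d\Lambda\zeta c)^{1/2}E .
\]
Adding the last two displays and using Young's inequality in \eqref{eq:E}, we obtain $E^2\le CQ+C^d\Lambda\zeta c$.
\end{proof}

\section{Quasi-mode analysis and proof of the main results}\label{sec:rates}

We now return to $N$ holes. We bound $h_k$ away from its own hole, and then deduce the exit rates from the strong Markov property.

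\subsection{Pointwise bounds}
Let $t_0=\rho^2/d$ under \Reg{} and $t_0=D^2/d$ under \Conv. Set
\[
M_0=\sup_{x,y}p_{t_0}(x,y),\qquad G_\infty=M_0\Bigl(t_0+\frac1\mu\Bigr),\qquad K(x,y)=\int_0^{t_0}p_t(x,y)\,dt .
\]
The next lemma is proved in Appendix~\ref{app:heat}.

\begin{lem}\label{lem:heat}
Under \Reg,
\[
K(x,y)\le\frac{C^d}{\omega_d|x-y|^{d-2}},\qquad G_\infty\le\frac{C^d\Lambda}{\omega_d\rho^{d-2}} .
\]
Under \Conv,
\[
K(x,y)\le\frac{C^dD^2}{|\Omega\cap B(y,|x-y|)|},\qquad G_\infty\le\frac{C^dD^2}{|\Omega|}.
\]
\end{lem}

We have $M_0\ge1/|\Omega|$, and the spectral expansion of $p_t$ gives
\begin{equation}\label{eq:mix}
\bigl|p_t(x,y)-1/|\Omega|\bigr|\le M_0e^{-\mu(t-t_0)}\qquad(t\ge t_0).
\end{equation}
The Neumann Green function $G=\int_0^\infty(p_t-1/|\Omega|)\,dt$ thus satisfies $-G_\infty\le G\le K+G_\infty$. For $j\ne k$, let $K_{jk}=K_{kj}$ be the supremum of $K$ over $\Hc_j\times\Hc_k$.

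\begin{lem}\label{lem:point}
We have $-c_k^*G_\infty\le h_k\le1$ in $\Omega$, and $|h_k|\le c_k^*(K_{jk}+G_\infty)$ on $\Hc_j$ for $j\ne k$.
\end{lem}

\begin{proof}
Drop the index $k$ and set $L(\phi)=\mean\phi+(c^*)^{-1}\int_\Omega\nabla h\cdot\nabla\phi$. By \eqref{eq:EL}, $L(\phi)=0$ when $\phi$ vanishes on the hole. The choice $\phi=(h-1)_+$ shows that $T=1-h\ge0$. For $\phi\ge0$ and $\epsilon>0$,
\[
0=L\bigl(\min\{\phi,T/\epsilon\}\bigr)\le\mean\phi+\frac1{c^*}\int_{\{T>\epsilon\phi\}}\nabla h\cdot\nabla\phi .
\]
Since $\nabla h=0$ almost everywhere on $\{T=0\}$, letting $\epsilon\to0$ gives $L(\phi)\ge0$. As $L(1)=1$, the restriction of $L$ to $H^1(\Omega)\cap C(\overline\Omega)$ is given by a probability measure $\pi$ supported in the hole.

Apply this to $\phi=G\psi$ with $\psi$ bounded. It gives $\int h\psi=c^*\int G\psi\,d\pi$, that is, $h=c^*\int G(\cdot,y)\,\pi(dy)$. The bounds on $G$ conclude the proof, because $h$ is continuous outside its hole.
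\end{proof}

\subsection{The exit rates}
Comparing with the one-hole problems is the idea behind the Green function computation of splitting probabilities in \cite{CBMV}. The following is a quantitative version.

\begin{prop}\label{prop:rates}
Let $\sigma_k=\sum_{j\ne k}c_j^*K_{jk}+G_\infty\sum_jc_j^*$. If $\max_k\sigma_k\le1/16$, then
\[
\bigl|\,|\Omega|\lambda_k/c_k^*-1\bigr|\le6\sigma_k\qquad\text{for every }k .
\]
\end{prop}

\begin{proof}
Write $q_k=|\Omega|\lambda_k$ and $q=|\Omega|\lambda=\sum_kq_k$.

\emph{Step 1: a priori bounds.} Since $\mean{h_k}=0$, Lemma~\ref{lem:point} gives $\mean{h_k^+}=\mean{h_k^-}\le c_k^*G_\infty$. The function $1-\max_kh_k$ vanishes on the holes. Its energy is at most $\sum_kc_k^*$ and its mean is at least $15/16$. By \eqref{eq:rayleigh}, $q\le2\sum_kc_k^*$, so $qG_\infty\le1/8$.

The killed semigroup is dominated by the reflected one, so $\nu\le e^{\lambda t}\sup p_t$ for all $t>0$. Take $t=t_0+\mu^{-1}\log(|\Omega|M_0)$, which is at most $|\Omega|G_\infty$. By \eqref{eq:mix}, $\nu\le2e^{1/8}/|\Omega|\le3/|\Omega|$. Consequently
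\begin{equation}\label{eq:nuh}
\Bigl|\int_\Omega h_k\,\nu\Bigr|\le3c_k^*G_\infty .
\end{equation}

\emph{Step 2: an exact identity.} By \eqref{eq:EL}, the function $T_k=|\Omega|(1-h_k)/c_k^*$ is the weak solution of $-\Delta T_k=1$ that vanishes on $\Hc_k$ and satisfies the Neumann condition on the wall. Hence $T_k(x)=\E_x\tau_k$. The strong Markov property at time $\tau\le\tau_k$ gives
\[
\int_\Omega T_k\,\nu=\frac1\lambda+\E_\nu T_k(X_\tau).
\]
Since $h_k=1$ on $\Hc_k$, this reads
\[
c_k^*=q_k+q\,\E_\nu\bigl[h_k(X_\tau);\,\kappa\ne k\bigr]-q\int_\Omega h_k\,\nu .
\]

\emph{Step 3: conclusion.} Let $m=\max_jq_j/c_j^*$. By Lemma~\ref{lem:point} and \eqref{eq:nuh},
\[
\Bigl|\frac{q_k}{c_k^*}-1\Bigr|\le\sum_{j\ne k}q_jK_{jk}+4qG_\infty\le4m\sigma_k .
\]
Thus $m\le1+m/4$, so $m\le4/3$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition $\eta\le1$ implies $r_k\le\rho/C_0$, so Section~\ref{sec:energy} applies when $C_0$ is large. Lemma~\ref{lem:defect} gives the second inequality in \eqref{eq:main}. Together with Proposition~\ref{prop:one}, it gives
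\[
|c_k^*/c_k-1|\le Ce_d(r_k/\rho)+\Lambda(Cr_k/\rho)^{d-2}.
\]
Next, $c_j^*\le2c_j\le2(d-2)\omega_dr_j^{d-2}$, and the distance between $\Hc_j$ and $\Hc_k$ is at least $|x_j-x_k|/2$. By Lemma~\ref{lem:heat},
\[
\sigma_k\le\sum_{j\ne k}\Bigl(\frac{Cr_j}{|x_j-x_k|}\Bigr)^{d-2}+\Lambda\sum_j\Bigl(\frac{Cr_j}\rho\Bigr)^{d-2}.
\]
For $C_0\ge C$, both right-hand sides are at most $(C/C_0)\eta_k$. Proposition~\ref{prop:rates} then proves the first inequality in \eqref{eq:main} for $C_0$ large. The last two claims follow from $\lambda=\sum_k\lambda_k$ and $\Pb_\nu(\kappa=k)=\lambda_k/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The holes do not cover $\Omega$, so $r_k\le D$. It follows that $\rho_k\le2D$, because $V_k(2D)=V_k(D)$. The Payne--Weinberger inequality \cite{PW,Beb} states that $\mu\ge\pi^2/D^2$. Thus, for the $k$-th hole,
\[
\Lambda\zeta\le\frac{5D^2}{\rho_k^2}\Bigl(\frac{r_k}{\rho_k}\Bigr)^{d-2}\le\frac{D^2V_k(r_k)}{r_k^2V_k(\rho_k)}\le C_0^{-d}Z_k .
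\]
In particular $r_k\le\rho_k/C_0$, and Section~\ref{sec:energy} applies. Since $c_k=(1-\delta_k)a_k$, Lemma~\ref{lem:defect} and Proposition~\ref{prop:one} give
\[
\delta_k-(C/C_0)^dZ_k\le1-c_k^*/a_k\le C\delta_k+(C/C_0)^dZ_k .
\]
Let $j\ne k$, $y\in\Hc_j$ and $x\in\Hc_k$. Then $B(x_j,\ell_{jk})\subset B(y,3|x-y|)$. By convexity, dividing the radius by $3$ divides the volume of the trace on $\Omega$ of a ball centered in $\overline\Omega$ by at most $3^d$. Lemma~\ref{lem:heat} therefore gives $K_{jk}\le C^dD^2/V_j(\ell_{jk})$. The same bound holds for $G_\infty$, for every $j$.

Finally, $c_j^*\le C^dV_j(r_j)/r_j^2$ by Lemma~\ref{lem:crude} and Proposition~\ref{prop:one}. Hence $\sigma_k\le(C/C_0)^dZ_k$, and Proposition~\ref{prop:rates} concludes the proof for $C_0$ large.
\end{proof}

\section{Explicit asymptotics and optimality}\label{sec:explicit}

As before, the hole under consideration is centered at $0$ and its index is omitted.

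\subsection{Fixed dimension}
\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
In suitable coordinates $y=(y',y_d)$ near $0$, the domain is $\{y_d<-\frac12\mathrm{II}(y')+O(|y'|^3)\}$, where $\mathrm{II}$ is a quadratic form of trace $H$. After rescaling to the unit sphere, $\Omega\cap\partial B_s$ is a hemisphere minus a band of signed width $\frac s2\mathrm{II}(\xi')+O(s^2)$ along the equator. The integral of $\mathrm{II}$ over the equator is $\omega_{d-1}H/(d-1)$. Hence
\[
A(s)=\frac{\omega_d}2s^{d-1}\bigl(1-\gamma s+O(s^2)\bigr),\qquad \gamma=\frac{\omega_{d-1}H}{(d-1)\omega_d}.
\]
Insert this in \eqref{eq:ca}. The ratio $c_k/(|\Omega|\lambda_k^\circ)$ equals $1-\gamma r_k|\log r_k|+O(r_k)$ for $d=3$, where $\gamma=H/4$. For $d\ge4$ it equals $1-\frac{d-2}{d-3}\gamma r_k$, with a remainder $O(r_k^2|\log r_k|)$ if $d=4$ and $O(r_k^2)$ if $d\ge5$. In Theorem~\ref{thm:main}, $\eta_k=O(e_d(r)+r^{d-2})$, which is within the stated remainders.
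\end{proof}

\subsection{Large dimension}
\begin{proof}[Proof of Corollary~\ref{cor:large}]
Since $\eta\to0$, we have $\max_kr_k/\rho\to0$. By \eqref{eq:main},
\[
\frac{\lambda_k}{\lambda_k^\circ}=(1+o(1))\frac{2A(r)}{\omega_dr^{d-1}}=(2+o(1))\,\Pb\bigl(b(r\xi)<0\bigr).
\]
Write $\sqrt d\,b(r\xi)/r=\sqrt d\,\xi\cdot n(0)+m_k+Y(\xi)$, so that $\E Y=0$. The Hessian of $b$ has operator norm at most $2/\rho$ on $B_{\rho/2}$, and $\nabla b(0)=n(0)$. Hence $|\nabla Y|\le2\sqrt d\,r/\rho$.

The Poincar\'e inequality on the sphere has constant $1/(d-1)$, so $\E Y^2\le6r^2/\rho^2\to0$. The distribution function of $\sqrt d\,\xi\cdot n(0)$ converges uniformly to $\Phi$. Therefore $\Pb(b(r\xi)<0)=\Phi(-m_k)+o(1)$.

For the unit ball, $\rho=1$ and $\mu\ge\pi^2/4$, so $r\to0$ implies $\eta\to0$. In this case the probability is exactly $\Pb(\xi_1>r/2)$.
\end{proof}

\subsection{Optimality in the ball}
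\begin{proof}[Proof of Theorem~\ref{thm:opt}]
For $d\ge5$ and $r$ small, a term $(Cr)^{d-2}$ is at most an absolute constant times $r\,e_d(r)$. The upper bound thus follows from Theorem~\ref{thm:main}. For the lower bound we improve the test function $1-g$.

Write $\Omega=B(z,1)$ with $|z|=1$, so that $x\cdot n=|x|^2/2$ on $\partial\Omega$. Let
\[
\phi(x)=g(x)(1-g(x))\,|x-z|^{d/r}.
\]
Then $\phi$ vanishes on the hole, $0\le\phi\le g$, and $|\nabla\phi|\le2(d/r)\,g\,|x-z|^{d/r-1}$. For $x=z+t(y-z)$ with $y\in\partial\Omega$ and $0<t<1$, we have $|x|^2=(1-t)^2+t|y|^2$. Hence $g(x)^2\le t^{2-d}g(y)^2$. Polar coordinates around $z$, and Green's formula, give
\begin{equation}\label{eq:phi}
\int_\Omega|\nabla\phi|^2\le\frac{2d}r\int_{\partial\Omega}g^2,\qquad
\int_\Omega\nabla g\cdot\nabla\phi=-\frac{d-2}2\int_{\partial\Omega}g^2(1-g).
\end{equation}

For the ball, $P'(s)=\omega_{d-1}s^{d-2}(1-s^2/4)^{(d-3)/2}$ when $s\le2$. So $P(s)/s^{d-1}$ is nonincreasing, and
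\[
\int_{\partial\Omega}g^2\le\frac{2d-4}{d-3}P(r)\le3P(r).
\]
Also, $P'(s)s^{1-d/2}$ increases on $(0,1/2]$. This gives $P'(s)\ge P'(r)\ge dP(r)/(2r)$ for $r\le s\le1/2$. Since $g^2(1-g)\ge1/C$ when $1+1/d\le|x|/r\le1+2/d$, we get $\int_{\partial\Omega}g^2(1-g)\ge P(r)/C$. By \eqref{eq:phi}, for a small absolute constant $\epsilon>0$,
\[
\int_\Omega|\nabla(g+\epsilon r\phi)|^2\le c-\frac{drP(r)}C .
\]

The divergence theorem for the constant field $z$ in $\Omega\cap B_r$ gives
\[
P(r)\ge A(r)\,\E[\xi_1\mid\xi_1>r/2]\ge A(r)\max\{r/2,\E|\xi_1|\}\ge\frac{A(r)(r+d^{-1/2})}C .
\]
By convexity, $c\le a\le dA(r)/r$. Therefore $drP(r)\ge c\,e_d(r)/C$. Using $1-g-\epsilon r\phi$ in \eqref{eq:rayleigh}, we obtain
\[
|\Omega|\lambda\le c\,\frac{1-e_d(r)/C}{(1-2\mean g)^2}.
\]
Finally $\mean g\le Cr\,e_d(r)$ by Lemma~\ref{lem:crude}, so the denominator is negligible for $r\le r_0$.
\end{proof}

\appendix

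\section{Sobolev and Hardy inequalities}\label{app:hardy}

We use the notation of Section~\ref{sec:energy}. All norms are taken on $W$, and $2^*=2d/(d-2)$.

\begin{lem}\label{lem:sob}
For $f\in W^{1,1}(W)$ and $u\in H^1(W)$,
\begin{equation}\label{eq:sob}
v^{1/d}\|f\|_{\frac d{d-1}}\le\frac{2\rho}d\|\nabla f\|_1+\|f\|_1,\qquad
v^{1/d}\|u\|_{2^*}\le\frac{8\rho}d\|\nabla u\|_2+\|u\|_2 .
\end{equation}
Under \Reg, moreover,
\begin{equation}\label{eq:trace}
\int_{\partial\Omega}|f|\le\|\nabla f\|_1+\frac d\rho\|f\|_1 .
\end{equation}
\end{lem}

\begin{proof}
Assume \Reg. Where $|b|<\rho$, the Hessian of $b$ has eigenvalues $0$ and $k_i/(1+k_ib)$, with principal curvatures $|k_i|\le1/\rho$. The field $Y=(1+b/\rho)_+\nabla b$ is therefore Lipschitz in $\overline\Omega$. It satisfies $|Y|\le1$, $|\operatorname{div}Y|\le d/\rho$, and $Y=n$ on $\partial\Omega$. The divergence theorem for $|f|Y$ gives \eqref{eq:trace}. The isoperimetric inequality, applied to the extension of $f$ by zero, reads
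\[
d|B_1|^{1/d}\|f\|_{\frac d{d-1}}\le\|\nabla f\|_1+\int_{\partial\Omega}|f| .
\]
With \eqref{eq:trace}, this proves the first inequality in \eqref{eq:sob}.

Assume \Conv. We use the classical Brunn--Minkowski argument, as in \cite{BK}. For compact $E\subset\overline W$, the set $(1-\epsilon)E+\epsilon\overline W$ lies in $\overline W$, within distance $2\rho\epsilon$ of $E$. Its volume is at least $((1-\epsilon)|E|^{1/d}+\epsilon v^{1/d})^d$. So the lower Minkowski content of $E$ relative to $\overline W$ is at least
\[
\frac d{2\rho}\bigl(v^{1/d}|E|^{1-1/d}-|E|\bigr).
\]
For Lipschitz $f\ge0$, the coarea inequality \cite{BoH} bounds $\|\nabla f\|_1$ from below by the integral over $t$ of the Minkowski contents of $\{f\ge t\}$. Since $\|f\|_{d/(d-1)}\le\int_0^\infty|\{f\ge t\}|^{1-1/d}dt$, the first inequality in \eqref{eq:sob} follows. It extends to $W^{1,1}(W)$ by density.

For the second inequality in \eqref{eq:sob}, apply the first to $f=|u|^{2(d-1)/(d-2)}$ with $u$ bounded. Use Cauchy--Schwarz, note that the exponent is at most $4$, and conclude by truncation.
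\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hardy}]
Call a function \emph{thin} if it vanishes outside a set of volume at most $2^{-d}v$. For thin $u$, H\"older's inequality gives
\[
\|u\|_1\le\tfrac12v^{1/d}\|u\|_{\frac d{d-1}},\qquad \|u\|_2\le\tfrac12v^{1/d}\|u\|_{2^*}.
\]
Lemma~\ref{lem:sob} and \eqref{eq:vol} then imply, for thin $u$,
\begin{equation}\label{eq:thin}
\theta^{1/d}\|u\|_{2^*}\le\frac{32}d\|\nabla u\|_2,\qquad\text{and, under \Reg,}\quad\int_{\partial\Omega}|u|\le3\|\nabla u\|_1 .
\end{equation}

Let $\ell(x)=\max\{|x|,r\}$. By \eqref{eq:vol}, $|\{\ell<s\}\cap W|\le\theta s^d$ for all $s>0$. Hence, for every measurable $E\subset W$,
\[
\int_E\ell^{-2}\le\int_0^{|E|}(\theta/t)^{2/d}dt\le3\theta^{2/d}|E|^{2/2^*}.
\]
We now use Maz'ya's truncation method \cite{Maz}. For $j\in\mathbb Z$, let $E_j=\{|f|\ge2^j\}$ and $f_j=\min\{(|f|-2^{j-1})_+,2^{j-1}\}$. The functions $f_j$ are thin, equal $2^{j-1}$ on $E_j$, and satisfy $\sum_j|\nabla f_j|^2=|\nabla f|^2$ almost everywhere. By \eqref{eq:thin},
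\begin{equation}\label{eq:hardy}
\int_W\frac{f^2}{\ell^2}\le\sum_j4^{j+1}\int_{E_j}\ell^{-2}\le C\theta^{2/d}\sum_j\|f_j\|_{2^*}^2\le\frac C{d^2}\|\nabla f\|_2^2 .
\end{equation}
Since $f$ vanishes on the hole, the divergence theorem in $U$ for the field $f^2x/\ell^2$ gives
\begin{equation}\label{eq:beta}
\int_\Sigma\beta f^2=\int_U\frac{(d-2)f^2+2f\,x\cdot\nabla f}{\ell^2}\le\frac Cd\|\nabla f\|_2^2 .
\end{equation}
This is the claim under \Conv. Under \Reg, apply \eqref{eq:thin} to $u=f^2/\ell$ and use \eqref{eq:hardy}:
\[
\int_{\partial\Omega}\frac{f^2}\ell\le6\|f/\ell\|_2\|\nabla f\|_2+3\|f/\ell\|_2^2\le\frac Cd\|\nabla f\|_2^2 .
\]
We have $\chi=\beta$ on the spherical part of $\Sigma$, and $\chi\le\beta+2/\ell$ on the rest. Adding twice the last display to \eqref{eq:beta} completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:heat}}\label{app:heat}

\subsection*{Smooth domains}
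We follow Davies' method \cite{Dav}, in the form of \cite{FS}, and keep track of the dimension. Let $\mathcal Q(u)=\|\nabla u\|_2^2+d^2\rho^{-2}\|u\|_2^2$, and let $\mathcal L$ be the associated operator. The unit ball contains a cube of side $2/\sqrt d$, so $|B_1|^{2/d}\ge4/d$. Then \eqref{eq:sob} and H\"older's inequality give the Nash inequality
\begin{equation}\label{eq:nash}
\|u\|_2^{2+4/d}\le\frac{32}d\,\mathcal Q(u)\,\|u\|_1^{4/d}.
\end{equation}

Let $\psi$ be linear with $|\nabla\psi|=\alpha$. Set $S_t=e^{-\psi}e^{-t\mathcal L}e^\psi$ and $u=S_tf$, with $f$ positive and bounded. For $p\ge2$,
\begin{align*}
\nabla(e^{-\psi}u^{p-1})\cdot\nabla(e^\psi u)&=(p-1)u^{p-2}|\nabla u|^2+(p-2)u^{p-1}\nabla u\cdot\nabla\psi-\alpha^2u^p\\
&\ge\tfrac p2u^{p-2}|\nabla u|^2-\tfrac p2\alpha^2u^p .
\end{align*}
It follows that
\begin{equation}\label{eq:lp}
\frac d{dt}\|u\|_p^p\le-2\mathcal Q(u^{p/2})+\frac{p^2\alpha^2}2\|u\|_p^p .
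\end{equation}
In particular, $w=e^{-p^2\alpha^2t}u^p$ satisfies $\|w\|_1\le\|f\|_p^p$. By \eqref{eq:lp} with exponent $2p$, and \eqref{eq:nash}, the function $y=\|w\|_2^2$ satisfies
\[
y'\le-2\mathcal Q(w)\le-\frac d{16}\,y^{1+2/d}\|f\|_p^{-4p/d}.
\]
Hence $y\le(8/t)^{d/2}\|f\|_p^{2p}$, which means that
\[
\|S_t\|_{p\to2p}\le e^{p\alpha^2t}(8/t)^{d/(4p)} .
\]
Compose these bounds for $p=2^j$ and times $3t4^{-j}$, $j\ge1$. These times sum to $t$, and we obtain $\|S_t\|_{2\to\infty}\le e^{3\alpha^2t}(C/t)^{d/4}$. The adjoint of $S_t$ corresponds to $-\psi$, so $\|S_t\|_{1\to\infty}\le e^{3\alpha^2t}(C/t)^{d/2}$.

Given $x\ne y$, choose $\nabla\psi=(y-x)/(6t)$. For $t\le t_0$ we have $d^2t/\rho^2\le d$, and therefore
\[
p_t(x,y)\le C^dt^{-d/2}e^{-|x-y|^2/(12t)} .
\]
Integration in $t$ gives $K(x,y)\le C^d\Gamma(\frac d2-1)|x-y|^{2-d}$. At $t=t_0$ we get $M_0\le C^dd^{d/2}\rho^{-d}$. Both $\Gamma(\frac d2-1)$ and $d^{d/2}$ are at most $C^d/\omega_d$, which proves the lemma under \Reg.

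\subsection*{Convex domains}
The Li--Yau Harnack inequality states that
\[
p_t(x,y)\le2^{d/2}e^{|y-z|^2/(4t)}\,p_{2t}(x,z)\qquad(x,y,z\in\overline\Omega,\ t>0).
\]
It is proved in \cite{LY} for smooth convex boundaries, and in \cite{GM} for $\mathsf{RCD}^*(0,d)$ spaces, a class that contains all convex bodies. Write $V_y(s)=|\Omega\cap B(y,s)|$ and take $s=\sqrt{dt}$. Averaging over $z\in\Omega\cap B(y,s)$ gives
\begin{equation}\label{eq:harnack}
p_t(x,y)\le\frac{C^d}{V_y(s)}\,\Pb_x\bigl(X_{2t}\in B(y,s)\bigr).
\end{equation}
For $t=t_0$, this yields $M_0\le C^d/|\Omega|$. The bound on $G_\infty$ follows, since $\mu\ge\pi^2/D^2$.

For $T>0$, the function $(u,z)\mapsto(T+u)^{-d/2}\exp(|z-x|^2/(4(T+u)))$ is annihilated by $\partial_u+\Delta$. Its outward normal derivative is nonnegative by convexity. It\^o's formula for the reflected process \cite{Tan} thus gives $\E_x\exp(|X_T-x|^2/(8T))\le2^{d/2}$.

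Let $\ell=|x-y|$ and $T=2t$. By Markov's inequality, the probability in \eqref{eq:harnack} is at most $2^{d/2}\exp(-d(\ell/s-1)_+^2/16)$. By convexity, $V_y(\ell)\le\max\{1,\ell/s\}^dV_y(s)$. The function $u\mapsto\max\{1,u\}e^{-(u-1)_+^2/16}$ is bounded, so $p_t(x,y)\le C^d/V_y(\ell)$ for all $t>0$. Integrating over $(0,t_0)$ gives the bound on $K$. \qed

\end{document}
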